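# Desuspending little cubes coalgebras: a short proof and a correction of the recognition principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, elementary proof of the recognition principle of Flynn-Connolly, Moreno-Fernández and Wierstra: every coalgebra $X$ over the little $n$-cubes operad in pointed spaces has the homotopy type of an $n$-fold suspension. The desuspension $\Gamma X$ is an explicit subquotient of $X$, and the equivalence is given by natural coalgebra maps $X\to TX\leftarrow\Sigma^n\Gamma X$. The original statement asks for a single coalgebra equivalence $\Sigma^n\Gamma X\to X$. We show that this is false, already for a complex with three cells, so two arrows are best possible.

## 1. Introduction

Fix $n\ge1$ and let $\mathcal C_n$ be the little $n$-cubes operad, with $\mathcal C_n(0)=*$. A *coalgebra* is a pointed space $X$ with an operad map from $\mathcal C_n$ to the coendomorphism operad $\{\mathrm{Map}_*(X,X^{\vee r})\}_{r\ge0}$. Coalgebra maps commute strictly with the operations. A reduced suspension $\Sigma^nY$ is a coalgebra under the pinch maps [MW, FMW], and suspensions always carry this structure.

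### Previous results

Klein, Schwänzl and Vogt [KSV] desuspend 2-connected $A_\infty$ co-H-spaces; see also [FK]. Blomquist and Harper [BH] desuspend $(n+1)$-connected homotopy coalgebras over $\Sigma^n\Omega^n$. For $\mathcal C_n$-coalgebras, with no connectivity hypothesis, Flynn-Connolly, Moreno-Fernández and Wierstra state the following.

> **[FMW, Theorem 4.1].** To every coalgebra $X$ there is naturally associated a pointed space $\Gamma^n(X)$, with a weak equivalence of coalgebras $\Sigma^n\Gamma^n(X)\to X$ which is a deformation retract of pointed spaces. Therefore every coalgebra has the homotopy type of an $n$-fold reduced suspension.

They assume that base points are nondegenerate [FMW, §3.1]. This implies the following condition, which is all we shall use:

**(U)** There is a continuous $u:X\to[0,1]$ with $u^{-1}(0)=\{*\}$.

I know of no arguments for this theorem other than the two in [FMW]. Both construct a comonad $C_n$ and first prove an approximation theorem $\Sigma^n\Omega^n\simeq C_n$. That proof uses a cubical support map, a compactification function and a centre map. Both arguments then use a classification of $\Sigma^n\Omega^n$-coalgebras.

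### Results

The quoted statement cannot be proved word for word, because its first sentence is false (Theorem B). It becomes true once the target of the arrow is replaced by a naturally equivalent coalgebra. Its second sentence is true as it stands.

**Theorem A.** *There are a functor $\Gamma$ from coalgebras to pointed spaces, an endofunctor $T$ of coalgebras, and natural coalgebra maps*
$$X\xrightarrow{\ j\ }TX\xleftarrow{\ \iota\ }\Sigma^n\Gamma X$$
*with the following properties.*

1. *The map $j$ is a pointed homotopy equivalence, with a natural homotopy inverse $\rho$.*
2. *The map $\iota$ is a closed embedding and a weak equivalence. If $X$ satisfies* (U), *it is the inclusion of a strong deformation retract.*

*Hence $\rho\iota:\Sigma^n\Gamma X\to X$ is a natural weak equivalence of spaces for every coalgebra. It is a pointed homotopy equivalence under* (U), *and so under the hypotheses of* [FMW].

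**Theorem B.** *For every $n\geq1$:*

1. *There is a coalgebra $X$, which is a CW complex with three cells, such that no coalgebra map $\Sigma^nY\to X$ or $X\to\Sigma^nY$ is a weak equivalence, for any $Y$.*
2. *There is no functor $G$ from well-pointed coalgebras to pointed spaces admitting a natural injective weak equivalence of pointed spaces $\Sigma^nGX\to X$.*

Thus a natural equivalence to $X$ itself can be required neither to be a coalgebra map nor to be the inclusion of a deformation retract. Theorem A obtains both properties with target $TX$. May's recognition theorem for loop spaces [May, §13] also takes the form of a zigzag.

The new contributions are the constructions $\Gamma$ and $T$, the proof of Theorem A, and Theorem B. The proof of Theorem A consists of two piecewise linear homotopies and one formula for an action. The statement about homotopy types needs only the two homotopies. No comonad, approximation theorem or result of [FMW] is used. The equivalence $\Sigma^n\Omega^n\simeq C_n$ instead follows as a corollary (§5).

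Lemma 1 below is due to [FMW] and is reproved here; [F] gives a categorical version. Our function $q$ is a crude substitute for their centre map. Looking at an object through a moving window is an idea familiar from scanning [McD].

### Conventions

We work with compactly generated weak Hausdorff spaces. For Hausdorff $X$ satisfying (U), the spaces $\Gamma X$ and $TX$ are again Hausdorff and satisfy (U); see §3.1. We do not claim that their base points are nondegenerate. We freely use the tube lemma, and the fact that a product with a locally compact Hausdorff space preserves quotient maps.

## 2. Coalgebras as monoid actions

Let $I=[0,1]$. A *box* is a map $g=g_1\times\dots\times g_n:I^n\to I^n$ with each $g_k$ affine and nondecreasing. We identify a box with its image, whose $k$-th *side* is $[g_k(0),g_k(1)]$. Sides may have length zero, and the constant boxes are the points of $I^n$.

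The boxes form a compact convex subset $B$ of the space $\mathbb R^{2n}$ of coordinatewise affine maps. They form a monoid under composition, with unit $1$. A *cube* is a box whose sides all have positive length. The cubes form the convex, locally compact submonoid $M=\mathcal C_n(1)$. We write $\mathring c$ for the interior of a cube $c$ in $\mathbb R^n$.

**Lemma 1.** *A coalgebra is the same as a pointed space $X$ with a continuous right $M$-action that fixes $*$ and satisfies*

**(D)** *if $\mathring c\cap\mathring c'=\emptyset$, then for each $x$ either $xc=*$ or $xc'=*$.*

*Coalgebra maps are the equivariant pointed maps.*

*Proof.* The unary operations of a coalgebra give an action. Regard $X^{\vee r}$ as a subspace of $X^r$. Composing with the nullary operation in all slots but one shows that $(c_1,\dots,c_r)\in\mathcal C_n(r)$ acts by
$$x\longmapsto(xc_1,\dots,xc_r).$$
This point lies in the wedge, which gives (D). Conversely, under (D) the formula defines continuous maps into the wedge. They respect permutations and, by the action axioms, units and composition. The formula also proves the claim about maps. ∎

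On $S^n=I^n/\partial I^n$ the action is $t\cdot c=c^{-1}(t)$ for $t\in\mathring c$, and $t\cdot c=*$ otherwise. On $\Sigma^nY=S^n\wedge Y$ it is $[t,y]c=[t\cdot c,y]$.

If $d\subset c$ are cubes, then $d=ce$ for some cube $e$. So in every coalgebra:

**(V)** if $d\subset c$ and $xc=*$, then $xd=*$.

## 3. Proof of Theorem A

### 3.1 The construction

Write $[a,b]_k$ for the cube whose $k$-th side is $[a,b]$ and whose other sides are $I$. Put
$$L_k=[0,\tfrac13]_k,\qquad R_k=[\tfrac23,1]_k.$$
Call a cube *small* if all its sides have length at most $\frac13$. Define closed subspaces of $X$ by
$$Z=\{x: xc=*\text{ for all small }c\},\qquad F=\{x: xL_k=xR_k=*\text{ for all }k\}.$$
The subspace $Z$ is $M$-invariant, since $dc$ is small whenever $c$ is. The desuspension is
$$\Gamma X=F/(F\cap Z).$$
For example, $\Gamma\Sigma^nY=[\frac13,\frac23]^n_+\wedge Y\simeq Y$.

A point of $TX$ will be a point of $X$ placed in a box. A face of the box may leave the corresponding face of $I^n$ only if the point vanishes near that face. Precisely, let $P\subset B\times X$ be the closed subspace of pairs $(g,x)$ such that, for all $k$,
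$$g_k(0)>0\ \Rightarrow\ xL_k=*,\qquad\qquad g_k(1)<1\ \Rightarrow\ xR_k=*.\tag{1}$$
Let $P_0\subset P$ be the closed subspace where $x\in Z$ or $g\subset\partial I^n$, and put
$$TX=P/P_0.$$
The two conditions in (1) are mirror images, as are the arguments that verify them. We always check only the first.

The quotient map $P\to TX$ is closed. Therefore the closed subspaces $\{1\}\times X$ and $I^n\times F$ of $P$ give closed embeddings
$$X/Z\hookrightarrow TX,\qquad \iota:\ \Sigma^n\Gamma X=\frac{I^n\times F}{(\partial I^n\times F)\cup(I^n\times(F\cap Z))}\hookrightarrow TX.$$
Define $j(x)=[1,x]$. The image of $\iota$ consists of all classes $[g,x]$ with $g$ constant: if $g$ is an interior point of $I^n$, then (1) says exactly that $x\in F$.

Coalgebra maps preserve $Z$, $F$, $P$ and $P_0$, so all these constructions are natural.

Suppose that $X$ is Hausdorff and satisfies (U). Choose a dense sequence $(c_r)$ of small cubes. Then $P_0$ is the zero set in $P$ of the continuous function
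$$\Big(\prod_k g_k(1)\,(1-g_k(0))\Big)\sum_{r\ge1}2^{-r}u(xc_r).$$
Collapsing a zero set preserves the Hausdorff property. So $TX$ and its subspace $\Gamma X$ are Hausdorff and satisfy (U).

### 3.2 Enlarging the box: $j$ is a homotopy equivalence

Let $m=[0,\frac13]^n$. The homotopy $x\mapsto x\cdot((1-s)1+sm)$ preserves $Z$, starts at the identity, and ends at a map sending $Z$ to $*$. Hence $X\to X/Z$ is a pointed homotopy equivalence, with inverse $[x]\mapsto xm$. It remains to deform $TX$ onto $X/Z$.

Let $\kappa(t)=\max(0,\min(1,3t-1))$. Given a box $g$, replace each side $[a,b]$ by
$$[\kappa(a),\kappa(b)]\qquad\text{or by}\qquad\big[\max(0,\tfrac23-2b),\ \min(1,\tfrac73-2a)\big].$$
The first rule defines a box $\hat g$. The second defines a cube $\omega(g)$: its sides have length at least $\frac13$, because $b<\frac13$ and $a>\frac23$ cannot both hold.

Let $(h_s,d_s)$ traverse the following three line segments in $B\times M$, each in one third of the time:
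$$(g,1)\ \longrightarrow\ (\hat g,1)\ \longrightarrow\ (\hat g,\omega(g))\ \longrightarrow\ (1,\omega(g)).$$
Put $H_s(g,x)=(h_s,xd_s)$. This is continuous in $(g,x,s)$.

*$H_s$ preserves $P$.* Let $[a,b]$ be the $k$-th side of $g$, and suppose $(h_s)_k(0)>0$. Then $a>0$, so $xL_k=*$. Also $(d_s)_k(0)=0$. This is clear on the first segment, and on the other two we have $\kappa(a)>0$, hence $b\ge a>\frac13$. Thus $d_sL_k\subset L_k$, and $xd_sL_k=*$ by (V).

*$H_s$ preserves $P_0$.* If $x\in Z$, then $xd_s\in Z$. If $g\subset\partial I^n$, we may assume by symmetry that its $k$-th side is $\{0\}$. On the first two segments $h_s\subset\partial I^n$. On the third, $xd_s=x\omega(g)=*$, since $\omega(g)\subset R_k$ and $xR_k=*$ by (1).

If $g=1$, the path is constant. So $H$ induces a strong deformation retraction of $TX$ onto $X/Z$. This proves part 1, with
$$\rho[g,x]=x\,\omega(g)\,m.$$

### 3.3 Shrinking the box: $\iota$ is an equivalence

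Let $f:W\to TX$ be a map and let $W'=f^{-1}(TX\smallsetminus\{*\})$. Since $TX\smallsetminus\{*\}\cong P\smallsetminus P_0$, on the open set $W'$ we can write $f=[g,x]$, with $g$ and $x$ continuous functions of $w$.

For each $k$, consider the closed subsets of $W'$
$$A_k^0=\{w: x\cdot[\tfrac13,1]_k=*\},\qquad A_k^1=\{w: x\cdot[0,\tfrac23]_k=*\}.$$
They are disjoint. Indeed, every small cube lies in $[\frac13,1]_k$ or in $[0,\frac23]_k$, so a common point would have $x\in Z$ by (V).

Suppose we have a continuous $q:W'\to I^n$ with $q_k=0$ on $A^0_k$ and $q_k=1$ on $A^1_k$. If $W$ is metrizable, Urysohn's lemma provides one. If $X$ satisfies (U), then for any $W$ we can take
$$q_k=\frac{u(x\cdot[\frac13,1]_k)}{u(x\cdot[\frac13,1]_k)+u(x\cdot[0,\frac23]_k)}.$$
By (D),
$$xL_k\ne*\ \Rightarrow\ q_k=0,\qquad\qquad xR_k\neq*\ \Rightarrow\ q_k=1.\tag{2}$$

Regard $q$ as a constant box, and shrink $g$ to the point $g(q)$:
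$$f_s=\big[\,g\circ((1-s)1+sq),\ x\,\big]\ \text{ on }W',\qquad f_s=*\ \text{ off }W'.$$
The displayed pair lies in $P$. For if $xL_k\ne*$, then $g_k(0)=0$ by (1) and $q_k=0$ by (2), so the $k$-th side of the new box still starts at $0$.

The homotopy is continuous on $W'\times I$. To check the other points, let $N$ be an open neighbourhood of $*$ in $TX$. Let $C\subset P\smallsetminus P_0$ be the preimage of its complement, which is closed in $B\times X$. The set
$$C'=\{(g,x)\in P:(gh,x)\in C\text{ for some }h\in B\}$$
is closed because $B$ is compact. It misses $P_0$ because $gh\subset g$. So the complement $N'$ of its image in $TX$ is an open neighbourhood of $*$. If $f(w)\in N'$, then $f_s(w)\in N$ for all $s$. This proves continuity.

We have $f_0=f$, and $f_1$ lands in the image of $\iota$. The homotopy is stationary wherever $f$ already lies in that image.

Taking $W$ to be a disk $D^r$, $r\ge0$, shows that every map $(D^r,\partial D^r)\to(TX,\Sigma^n\Gamma X)$ deforms into $\Sigma^n\Gamma X$ relative to the boundary. So $\iota$ is a weak equivalence. Under (U), taking $f=\mathrm{id}_{TX}$ gives a strong deformation retraction. This proves part 2, and with it the statement about homotopy types.

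### 3.4 Restricting the box: $j$ and $\iota$ are coalgebra maps

Let $(g,x)\in P$ and $c\in M$. If $g$ meets $\mathring c$, then the preimage $d=g^{-1}(c)\subset I^n$ is a cube, and $gd$ has image $g\cap c$. Define
$$[g,x]\,c=\begin{cases}[\,c^{-1}gd,\ xd\,]&\text{if }g\cap\mathring c\ne\emptyset,\\ *&\text{otherwise.}\end{cases}\tag{3}$$

Let $[a,b]$ and $[a',b']$ be the $k$-th sides of $g$ and $c$. The first case of (3) is the open condition that $a<b'$ and $a'<b$ for all $k$. In that case the $k$-th side of $d$ is
$$\left[\,1-\frac{b-a'}{b-\min(a,a')},\ \ \frac{b'-a}{\max(b,b')-a}\,\right],\tag{4}$$
and both denominators are positive. By (1) and (4),
$$a>a'\quad\Longrightarrow\quad xL_k=*\ \text{ and }\ d_k(0)=0.\tag{5}$$

*The formula is well defined.* If the $k$-th side of $c^{-1}gd$ does not start at $0$, then $a>a'$. By (5) and (V), $xdL_k=*$. So the pair in (3) lies in $P$. Points of $P_0$ go to $*$, because $Z$ is invariant and $\partial I^n$ misses $\mathring c$.

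*It is an action.* The unit acts trivially. If $g$ misses $\mathring c$, then $([g,x]c)c'$ and $[g,x](cc')$ are both $*$. Otherwise put $g'=c^{-1}gd$, so that $cg'=gd$. Then $g'$ meets $\mathring c'$ exactly when $g$ meets the interior of $cc'$. If neither happens, both expressions are again $*$. If both happen, the cube $d'=g'^{-1}(c')$ satisfies
$$dd'=\{d(t):gd(t)\in cc'\}=g^{-1}(cc').$$
So both expressions equal $[(cc')^{-1}gdd',\,xdd']$.

*It satisfies* (D). Suppose that $g$ meets both $\mathring c$ and $\mathring c'$, and that these are disjoint. For some $k$, the $k$-th sides of $c$ and $c'$ have disjoint interiors. The map $g_k$ meets both interiors, so it is nonconstant, hence injective. Thus $g^{-1}(c)$ and $g^{-1}(c')$ have disjoint interiors, and (D) for $X$ applies.

*It is continuous.* Since $M$ is locally compact, it suffices to check this on $P\times M$. On the open set where $g$ meets $\mathring c$, continuity follows from (4). On that set we also have
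$$xd\ne*\quad\Longrightarrow\quad d_k(1)-d_k(0)\ \ge\ \min(\tfrac13,\ b'-a').\tag{6}$$
Indeed, if $a>a'$, then (5) and (V) give $d_k(0)=0$ and $d_k(1)>\frac13$. The case $b<b'$ is symmetric. In the remaining case the length is $(b'-a')/(b-a)\ge b'-a'$.

Now fix $(g,x,c)$ with $g\cap\mathring c=\emptyset$, and let $N$ and $C$ be as in §3.3. Choose $0<\delta<\frac13$ smaller than all side lengths of $c$. Let $K$ be the compact set of cubes whose sides all have length at least $\delta$.

For every $e\in K$, the image of $c^{-1}ge$ misses $(0,1)^n$, so $(c^{-1}ge,xe)\notin C$. The set $C$ is closed in $\mathbb R^{2n}\times X$. By the tube lemma, the condition $(c^{-1}ge,xe)\notin C$ for all $e\in K$ persists on a neighbourhood of $(g,x,c)$. By (6), each sufficiently close triple is either sent to $*$ or has $d\in K$. In both cases it is sent into $N$. This proves continuity.

By Lemma 1, $TX$ is a coalgebra, and (3) is natural in $X$. For $g=1$ we have $d=c$, so $[1,x]c=[1,xc]$. For a constant box $t\in\mathring c$ we have $d=1$, so $[t,x]c=[c^{-1}(t),x]$; for $t\notin\mathring c$ we get $*$. Hence $j$ and $\iota$ are coalgebra maps. Theorem A is proved. ∎

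## 4. Proof of Theorem B

### Part 1

Let $S^1\subset\mathbb C$ be the unit circle. The map
$$\chi:M\to S^1,\qquad\chi(c)=\exp(i\log\operatorname{vol}c),$$
is a continuous homomorphism. Let $X=S^n\wedge S^1_+$, with the action
$$[t,\zeta]\,c=[\,t\cdot c,\ \chi(c)\zeta\,].$$
Condition (D) is inherited from $S^n$, so $X$ is a coalgebra. It has cells in dimensions $0$, $n$ and $n+1$, and $H_n(X)=H_{n+1}(X)=\mathbb Z$.

For $t\in(0,1)^n$ and $0<\lambda\le1$, let $z_{t,\lambda}$ be the cube $s\mapsto t+\lambda(s-t)$. In any suspension, $z_{t,\lambda}$ fixes every point $[t,y]$. As $\lambda$ varies, $\chi(z_{t,\lambda})$ takes all values in $S^1$.

Let $f:\Sigma^nY\to X$ be a coalgebra map. Then $f[t,y]$ is fixed by a cube $z_{t,\lambda}$ with $\chi(z_{t,\lambda})=-1$. Such a cube fixes only the base point of $X$. So $f$ is constant, and is not a weak equivalence.

Let $f:X\to\Sigma^nY$ be a coalgebra map. If $f[t,\zeta]=[t',y]\neq*$, then $t'=t$. Otherwise some cube would contain $t'$ in its interior and miss $t$, and it would send $[t,\zeta]$, but not its image, to $*$. So $f[t,\zeta]$ is always fixed by all $z_{t,\lambda}$. By equivariance it is independent of $\zeta$. Thus $f$ factors through $S^n$ and vanishes on $H_{n+1}(X)$, so it is not a weak equivalence. ∎

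**Remark.** The example locates the problem in [FMW]. The last lemma of their §4.1 passes a deformation retraction to an equalizer. That step needs the retraction and the homotopy to commute with both parallel arrows, but only the inclusion is known to do so. For our $X$ the equalizer is a point. The second argument, in their §4.3, identifies a coalgebra whose supports are single points with a suspension coalgebra. Supports do not detect the twist by $\chi$.

### Part 2

Let $o=(\frac12,\dots,\frac12)\in S^n$. We first observe that
$$\theta:S^n\to S^n,\quad\theta(t)=o\cdot\omega(t),\quad\text{is pointed homotopic to the identity.}\tag{7}$$
Indeed, in each coordinate $\theta$ is given by $t\mapsto\omega(t)^{-1}(\frac12)$, truncated to $[0,1]$. This self-map of $I$ fixes $0$ and $1$, so the linear homotopy works.

For $c\in M$, let $v(c)$ be the sup-norm distance from $o$ to $\mathbb R^n\smallsetminus\mathring c$. The function $v$ is piecewise linear, and $v(cd)\le v(c)$. For $0\le\delta<\frac12$, let
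$$E_\delta=M/\{v\le\delta\},$$
with $M$ acting by right multiplication. Two cubes with disjoint interiors cannot both have $v>0$, so $E_\delta$ is a coalgebra. It is well-pointed, being the quotient of a polyhedron by a closed subpolyhedron.

The map $\theta$ factors as $S^n\to E_0\to S^n$, through $t\mapsto\omega(t)$ and $c\mapsto o\cdot c$. So $\pi_n(E_0)\ne0$.

Suppose that $e:\Sigma^nGX\to X$ is natural and injective, and that $GE_0$ has a point $y\ne*$. Then $\ell=e[-,y]:S^n\to E_0$ is injective. Choose $0<\delta<\max(v\circ\ell)$.

By naturality, the composite of $\ell$ with the coalgebra map $E_0\to E_\delta$ has the form $e[-,y']$. It is therefore injective or constant. But it is nonconstant by the choice of $\delta$, and it collapses the neighbourhood $\{v\circ\ell<\delta\}$ of the base point. This contradiction shows that $GE_0=*$. So $e$ is not a weak equivalence for $X=E_0$. ∎

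## 5. The approximation equivalence as a corollary

For a pointed space $Y$, let $C_nY$ be the space of maps $f:M\to Y$ such that $f(c)=*$ or $f(c')=*$ whenever $\mathring c\cap\mathring c'=\emptyset$. It is a coalgebra under $(fc)(d)=f(cd)$. Put $\varepsilon(f)=f(1)$.

Coalgebra maps $\phi:X\to C_nY$ correspond bijectively to pointed maps $\varepsilon\phi:X\to Y$, by the formula $\phi(x)(c)=\varepsilon\phi(xc)$. The same formula transports pointed homotopies. The approximation map $\alpha:\Sigma^n\Omega^nY\to C_nY$ of [FMW] corresponds to evaluation, so $\alpha[t,\ell](c)=\ell(t\cdot c)$.

**Corollary.** *If $Y$ satisfies* (U), *then $\alpha$ is a pointed homotopy equivalence.*

This is the homotopy equivalence asserted in [FMW, Theorem 3.1]. We make no claim about the natural retraction also asserted there.

*Proof.* The coalgebra $X=C_nY$ satisfies (U), using $f\mapsto\sum_{r\geq1}2^{-r}u(f(c_r))$ for a dense sequence $(c_r)$ in $M$. Let $\phi:TX\to X$ be the coalgebra map with $\varepsilon\phi=\varepsilon\rho$. Since $\varepsilon\phi j=\varepsilon\rho j\simeq\varepsilon$, we have $\phi j\simeq\mathrm{id}$. By Theorem A, $\phi$ and $\phi\iota$ are homotopy equivalences.

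Let $\beta:\Gamma X\to\Omega^nY$ be adjoint to $\varepsilon\rho\iota$, so that $\beta[f](t)=f(\omega(t)m)$. Then
$$\alpha\circ\Sigma^n\beta=\phi\iota,$$
because both sides are coalgebra maps with the same composite with $\varepsilon$. So $\Sigma^n\beta$ has a left homotopy inverse.

Since $o$ lies in no $L_k$ or $R_k$, the formula $\sigma(\ell)=[\alpha[o,\ell]]$ defines a map $\sigma:\Omega^nY\to\Gamma X$. We have $\beta\sigma(\ell)(t)=\ell(\theta(t)\cdot m)$. By (7), and since $m$ is joined to $1$ in $M$, we get $\beta\sigma\simeq\mathrm{id}$. So $\Sigma^n\beta$ also has a right homotopy inverse. It is therefore a homotopy equivalence, and hence so is $\alpha$. ∎
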